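# A classification of rational polynomials in two variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassou-Noguès and Daigle classified the Newton trees of rational polynomials whose dicriticals all have degree one, and posed the problem for arbitrary rational polynomials. We solve it. The trees are exactly those obtained from the tree of a primitive monomial by five explicit moves. Every such tree is realized, in every characteristic, and we parametrize all polynomials realizing it. They form an irreducible family of explicit dimension.

## 1. Introduction

Let $k$ be an algebraically closed field. A polynomial $f\in k[x,y]$ is a *field generator* if $k(x,y)=k(f,g)$ for some rational function $g$. Over $\mathbb C$ these are the *rational polynomials*, whose general fibre is an irreducible rational curve.

Resolve the indeterminacy of $f$ on $\mathbb P^2$. The curves at infinity on which $f$ is nonconstant are its *dicriticals*. The *degree* of a dicritical is the degree of $f$ on it. The Newton tree $T(f)$, or rooted splice diagram, encodes the resolution.

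**Previous results.** The main theorem of [CD1] determines $T(f)$ for rational polynomials of *simple type*, whose dicriticals all have degree 1. It completes work of Miyanishi–Sugie [MS] and Neumann–Norbury [NN]. Kaliman [K] classified the rational polynomials with a $\mathbb C^*$-fibre. Sasao [S] treated those with one dicritical of degree 2 and all others of degree 1. Field generators with no dicritical of degree 1 are called *bad*. Russell [R2] analysed those of small degree, and infinite families appear in [CD3].

The strongest general result is in [CD2]: the tree of a rational polynomial is a single "comb" satisfying numerical restrictions. That paper describes rational trees completely when their skeleton is one vertex, and partially otherwise. The general classification is stated as open in [NN], [CD2] and [CD3].

**New results.**

- Theorem A lists all rational trees, with no restriction on the dicriticals.
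- Theorem B shows that these are exactly the trees of field generators, in any characteristic. It gives every field generator as the solution of an explicit linear system with free parameters.
- The polynomials with a given rational tree form an irreducible family. Neumann asked whether the polynomials with a given splice diagram form a connected moduli space, and [NN] proves this for simple type. The answer is thus yes for every rooted diagram of genus zero.
- Section 6 gives explicit lists for two dicriticals, and for one dicritical of arbitrary degree with all others of degree 1.

The tools are classical: Newton's algorithm, Riemann–Roch, and an arithmetic form of the decomposition of a fibre into cyclic covers used by Eisenbud and Neumann [EN].

## 2. Statements

### Trees

We describe Newton trees by the data of Newton's algorithm. Section 5 shows that these are exactly the minimally complete Newton trees at infinity of [CD1].

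A *tree* is a finite rooted tree, growing upwards, whose vertices are *nodes* or *dicriticals*. Each edge has a *type* $(N,M)\in\mathbb Z^2$, subject to the following rules.

**(T1)** The root $v_0$ is a node of multiplicity $\nu_{v_0}=d\ge1$, the *degree* of the tree. Its edges are *side edges*, of types $(d,M_i)$ with $M_i\geq1$ and $\sum M_i=d$.

**(T2)** Let an edge of type $(N,M)$ lead from a node $v$ up to a vertex $w$. Put $\sigma=0$ for a side edge, and let $\sigma$ be the slope of $v$ otherwise. Then $w$ has a *slope* $b/a$, with $a,b$ coprime positive integers, and a *multiplicity* $\nu_w$, satisfying
$$\sigma<b/a\le N/M,\qquad \nu_w=aN-bM.$$
If $\nu_w=0$, then $w$ is a dicritical of *degree* $\gcd(N,M)$, and nothing lies above it.

**(T3)** If $\nu_w>0$, then $w$ is a node. Above it are $\ell\ge1$ side edges, of types $(\nu_w,M_1),\dots,(\nu_w,M_\ell)$ with $M_i\ge1$. Put
$$S=M_1+\dots+M_\ell,\qquad (N_0,M_0)=(N-bS,\;M-aS).$$
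If $a=1$, we require $M_0=0$ and $\ell\ge2$. If $a>1$, we require $M_0\ge0$, and there is one more edge above $w$, the *leading edge*, of type $(N_0,M_0)$. When $M_0=0$ this edge is a *dead end* and leads to no vertex.

Note that $aN_0-bM_0=\nu_w$.

The *content* of an edge $\varepsilon$ of type $(N,M)$ is $e(\varepsilon)=\gcd(N,M)$. A dead end at $w$ has content $\nu_w/a$. An edge is *inner* if it joins two nodes, and *outer* otherwise. Let $\delta_v$ be the number of edges at $v$. Define $g(T)$ by
$$2-2g(T)=\sum_{v\text{ node}}\nu_v(2-\delta_v)+\sum_{\varepsilon\text{ outer}}e(\varepsilon).\tag{1}$$
Call $T$ *rational* if $g(T)=0$ and the degrees of its dicriticals have gcd 1.

### Moves

A *seed* is a tree whose only node is the root, with either one edge of type $(1,1)$, or two edges of types $(m+n,m)$ and $(m+n,n)$ with $\gcd(m,n)=1$. These are the trees of $x$ and of $x^my^n$.

Let $u$ be a dicritical **of degree 1**, on an edge of type $(N,M)$, with $\sigma$ as in (T2). To *open* $u$:

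1. Choose coprime $a,b\geq1$ with $\sigma<b/a<N/M$, and put $h=aN-bM$.
2. Choose an integer $c\ge1$ and multiply all types in the tree by $c$, keeping the slopes.
3. Replace $u$ by a node of slope $b/a$, with side edges of types $(ch,M_i)$ as in (T3). Thus $M_0=cM-a\sum_{i\ge1} M_i\ge0$, with $M_0=0$ and $\ell\ge2$ if $a=1$.
4. End every new edge, other than a dead end, with a dicritical.

A *move* is an opening of one of the following five kinds.

| Move | $h$ and $c$ | Further conditions |
|---|---|---|
| F | $h=1,\ c=1$ | none |
| P1 | $h>1,\ c=1$ | $a>1$, and $h$ divides $M_1,\dots,M_\ell$ |
| P2 | $h>1,\ c=1$ | $M_0=hj$ with $bj\equiv-1\pmod a$, and $h$ divides $M_2,\dots,M_\ell$ |
| S1 | $h=1,\ c>1$ | $a>1$, $\gcd(M_1,c)=1$, and $c$ divides $M_2,\dots,M_\ell$ |
| S2 | $h=1,\ c>1$ | $\ell\ge2$, $\gcd(M_1,c)=1$, and $c$ divides $M_1+M_2,M_3,\dots,M_\ell$ |

**Theorem A.** *A tree is rational if and only if it is obtained from a seed by finitely many moves. The tree determines the seed and the move that creates each node other than the root.*

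### Polynomials

The *string* of a side edge $\varepsilon$ consists of its upper vertex and all vertices reached from there by going up leading edges. Let $r_\varepsilon$ be the slope of the last one.

Let $P_T$ be the set of families $p=(p_\varepsilon)$ of polynomials in one variable, indexed by the side edges, such that:

- $\deg p_\varepsilon<\lceil r_\varepsilon\rceil$;
- the numbers $p_\varepsilon(0)$ for the side edges above any one node are distinct, and are nonzero if that node has $a>1$.

Here the root counts as having $a=1$. The set $P_T$ is a nonempty open subset of an affine space.

Given $p\in P_T$, define birational coordinates $(t_w,s_w)$ at each vertex. At the root, put $x=1/t_{v_0}$ and $y=s_{v_0}/t_{v_0}$. If $w$ has slope $b/a$ and lies in the string of a side edge $\varepsilon$ above $v$, put
$$t_v=t_w^{a}s_w^{a'},\qquad s_v=p_\varepsilon(t_v)+t_w^{b}s_w^{b'},\qquad\text{where } ab'-ba'=1,\ 0\le a'<a.\tag{2}$$
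These substitutions expand $x$ and $y$ as Laurent series in $t_w$ over $k[s_w^{\pm1}]$.

Let $V(T,p)$ be the space of polynomials of degree at most $d$ whose expansion at each dicritical $u$ has no negative power of $t_u$. It is defined by finitely many linear equations, with coefficients regular on $P_T$.

**Theorem B.**

1. *A nonconstant polynomial $f$ is a field generator if and only if $T(f)$ is rational.*
2. *For every rational tree $T$ and every $p\in P_T$, we have $V(T,p)=k\oplus kf$, where $f$ is a field generator with $T(f)=T$.*
3. *Every field generator of degree $d$ containing the monomial $y^d$ arises in this way, from a pair $(T,p)$ that is unique up to isomorphism.*
4. *The polynomials with a given rational tree form an irreducible family of dimension $2+\sum_\varepsilon\lceil r_\varepsilon\rceil$, the sum being over side edges.*

The condition on $y^d$ can always be arranged by a linear change of coordinates.

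**Example.** Start from the seed with $(m,n)=(3,4)$.

- On the edge $(7,3)$, apply F with slope $2$ and $M_1=M_2=M_3=1$.
- On the edge $(7,4)$, apply S1 with slope $5/3$, $c=3$ and $M_1=4$.
- On the new edge $(3,4)$, apply P1 with slope $1/2$ and $M_1=2$.

This gives an 11-dimensional family of bad field generators of degree 21, with dicritical degrees $3,3,3,2$. Normalizing the points at infinity, the translations and the target leaves 5 parameters. This agrees with Russell's computation [R2].

## 3. Proof of Theorem A

For a node $v$, let $\gamma_v$ be the gcd of the contents of the edges at $v$. Put
$$R_v=\sum_{\varepsilon\text{ at }v}\bigl(\nu_v-e(\varepsilon)\bigr)-2(\nu_v-\gamma_v),\qquad B(T)=\sum_{v\text{ node}}\gamma_v-\sum_{\varepsilon\text{ inner}}e(\varepsilon).$$
Rearranging (1) gives
$$2g(T)=\sum_vR_v+2\bigl(1-B(T)\bigr).\tag{3}$$

We first express the contents at a node through residues modulo its multiplicity $\nu$. At a node other than the root, use the notation of (T3) and (2), and put
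$$\mu=b'M-a'N,\qquad \mu_0=b'M_0-a'N_0.$$
The substitution $(N,M)\mapsto(aN-bM,\,b'M-a'N)$ is unimodular. So the lower edge has content $\gcd(\nu,\mu)$, and the leading edge has content $\gcd(\nu,\mu_0)$. The side edges have contents $\gcd(\nu,M_i)$, and
$$\mu=\mu_0+M_1+\dots+M_\ell.\tag{4}$$
If $a=1$, then $\mu_0=0$. At the root, $\sum M_i\equiv0\pmod\nu$. Thus at every node the contents are the gcds of $\nu$ with residues whose sum is zero in $\mathbb Z/\nu$.

**Lemma 1.** *We have $R_v\ge0$. Equality holds if and only if either all contents at $v$ equal $\nu_v$, or exactly two differ from $\nu_v$. In the latter case both equal $\gamma_v$.*

*Proof.* Let $n_1,\dots,n_j$ be the orders of the nonzero residues. These residues generate a cyclic group of order $n=\nu_v/\gamma_v$, and
$$R_v/\nu_v=\sum_{i=1}^j(1-1/n_i)-2+2/n.$$
If $j=0$, then $n=1$ and $R_v=0$. The case $j=1$ is impossible. If $j=2$, then $n_1=n_2=n$ and $R_v=0$. If $j\ge4$, then $R_v>0$.

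For $j=3$ it suffices to show $\sum1/n_i\le1$. Otherwise the orders are $(2,2,q)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Each order divides the lcm of the other two, which leaves only $(2,2,2)$. But three elements of order 2 in a cyclic group have nonzero sum. ∎

**Lemma 2.** *We have $B(T)\le\gcd_v\gamma_v$. If equality holds, then some $\gamma_v$ equals this gcd.*

*Proof.* We prove this for every connected set of nodes, by induction on its size. It is clear for one node. Otherwise delete an inner edge, of content $e$, and let $\alpha,\beta$ be the gcds for the two parts. Both divide $e$, so
$$B\le\alpha+\beta-e\le\alpha+\beta-\operatorname{lcm}(\alpha,\beta)\le\gcd(\alpha,\beta).$$
The last inequality is an equality only if one of $\alpha,\beta$ divides the other. Equality throughout also forces equality for both parts, so the second assertion follows by induction. ∎

The gcd of the $\gamma_v$ equals the gcd of the dicritical degrees. Indeed, each degree is a content. Conversely, the rules express every $M$, and then every $N$, as an integer combination of the degrees.

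By (3) and the two lemmas, $g(T)\ge0$ when this gcd is 1, and
$$T\text{ is rational}\iff \gcd_v\gamma_v=1,\quad B(T)=1,\quad R_v=0\text{ for all }v.\tag{5}$$

**Lemma 3.** *Let an edge of content $e$ lead from a node $v$ up to a node $w$. If $e=\nu_v$, then $\gamma_w<e$.*

*Proof.* Write the type as $(en,em)$, and write $\sigma=b_0/a_0$ in lowest terms. For both side and leading edges, $a_0en-b_0em=\nu_v$. Hence $a_0n-b_0m=1$. The slope $b/a$ of $w$ lies strictly between $b_0/a_0$ and $n/m$, so
$$a=a_0(an-bm)+m(a_0b-b_0a)>m.$$
A side edge above $w$ now gives $\gamma_w\le M_1\le em/a<e$. ∎

**Lemma 4.** *An opening is a move if and only if the new node $w$ has $\gamma_w=1$ and $R_w=0$.*

*Proof.* We have $\nu_w=ch$, and the lower edge has content $c$. If $ch=1$, both conditions hold, and this is F. Otherwise, by Lemma 1, they say that exactly two of $\mu,\mu_0,M_1,\dots,M_\ell$ are nonzero modulo $ch$, and that these two are units.

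Suppose $c=1$. Then $\mu$ is a unit. So exactly one other residue must be nonzero, and by (4) it is then a unit. If it is $\mu_0$, we get P1. Otherwise call it $M_1$. The condition $\mu_0\equiv0$ says that $h$ divides $N_0$ and $M_0$. Since $aN_0-bM_0=h$, this means $M_0=hj$ with $a\mid 1+bj$. We get P2.

Suppose $c>1$. Then $\mu$ is not a unit, so it must be zero modulo $ch$, which means $h=1$. By (4), we get S1 if $\mu_0$ is one of the two units, and S2 if it is not. ∎

**Proof of Theorem A.** By (5) and Lemma 1, the rational trees with one node are the seeds.

Let $T$ be obtained from a rational tree $T'$ by a move. At the old nodes, $\gamma_v$ and $R_v$ are multiplied by $c$. The new node has $\gamma=1$ and $R=0$, and its lower edge has content $c$. Hence $B(T)=cB(T')+1-c=1$, and $T$ is rational by (5).

Conversely, let $T$ be rational with more than one node. By Lemma 2, some node has $\gamma=1$. Choose such a node $w$ with no other such node above it. For each node $v\ne w$, let $\varepsilon_v$ be the first edge on the path from $v$ to $w$. Then
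$$1=B(T)=1-\sum_{v\ne w}\bigl(e(\varepsilon_v)-\gamma_v\bigr).$$
Every summand is nonnegative, so
$$e(\varepsilon_v)=\gamma_v\qquad(v\neq w).\tag{6}$$

Suppose a node $v$ lies immediately above $w$. Then $e(\varepsilon_v)=\gamma_v>1$, so $e(\varepsilon_v)=\nu_w$ by Lemma 1. This contradicts Lemma 3. Hence no node lies above $w$. In particular, $w$ is not the root.

Let $v'$ be the node just below $w$, and put $c=\gamma_{v'}=e(\varepsilon_{v'})$. By (6), each $\gamma_v$ is a multiple of the $\gamma$ of the next node towards $w$. So $c$ divides $\gamma_v$ for every $v\ne w$.

Replace $w$ and everything above it by a dicritical, and divide all types by $c$. The result is a tree $T'$ in which the new dicritical has degree 1. In $T'$ all $R_v$ vanish, $\gamma_{v'}=1$, and
$$B(T')=\bigl(B(T)-1+c\bigr)/c=1.$$
So $T'$ is rational, and by Lemma 4 the tree $T$ is obtained from it by a move. Induction on the number of nodes proves the first assertion.

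Each node has $\gamma=1$ when it is created, and later moves only rescale the types at it. Its original types are therefore its types in $T$ divided by $\gamma_v$. This proves the second assertion. ∎

## 4. Proof of Theorem B

### The surface attached to a tree

Let $T$ be any tree and $p\in P_T$. We construct a blow-up $X=X(T,p)$ of $\mathbb P^2$ and an effective divisor $F$ on it. Start with the line at infinity $E_{v_0}$ and $F=dE_{v_0}$.

Suppose the curve $E_v=\{t_v=0\}$ has been constructed. Let $\varepsilon$ be a side edge above $v$, with string $w_1,\dots,w_n$ and slopes $b_j/a_j$. The functions $t=t_v$ and $z=s_v-p_\varepsilon(t_v)$ are local coordinates at a point of $E_v$ lying on no other boundary curve.

Perform there the minimal sequence of toric blow-ups extracting the monomial valuations $(\operatorname{ord}t,\operatorname{ord}z)=(a_j,b_j)$. This produces a chain of curves $E_{\rho_i}$, indexed by primitive vectors $\rho_1,\dots,\rho_m$ between $\rho_0=(1,0)$ and $\rho_{m+1}=(0,1)$. Consecutive vectors have determinant 1, and
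$$\rho_{i-1}+\rho_{i+1}=-(E_{\rho_i}^2)\,\rho_i,\qquad \rho_m=(1,\lceil r_\varepsilon\rceil).$$
Put $E_{w_j}=E_{(a_j,b_j)}$. Formula (2) is a toric chart along this curve.

Let $\lambda_j(\alpha,\beta)=\alpha N-\beta M$, where $(N,M)$ is the type of the edge below $w_j$. Let $S_j$ be the number $S$ of (T3) at $w_j$, or the degree of $w_j$ if it is a dicritical. Then
$$\lambda_{j+1}=\lambda_j+S_j(a_j\beta-b_j\alpha).$$
For $j=n$ we take this as a definition. It gives $\lambda_{n+1}=N'\alpha$ with $N'\ge0$. Here $N'=0$ exactly when $w_n$ is a dicritical, and $N'$ is the content of the dead end if $w_n$ has one.

The function $\varphi=\max_j\lambda_j$ is nonnegative and piecewise linear, with breaks at the slopes $\beta/\alpha=b_j/a_j$. Add $\sum_i\varphi(\rho_i)E_{\rho_i}$ to $F$. The coefficient of $E_{w_j}$ is then $\nu_{w_j}$. Do this for all side edges, working upwards.

**Lemma 5.** *The support of $F$ is connected. For a dicritical $u$, the number $F\cdot E_u$ is the degree of $u$. For every other boundary curve $E$, we have $F\cdot E=0$. Moreover $F^2=0$ and $K_X\cdot F=2g(T)-2$.*

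*Proof.* The coefficient of $F$ vanishes only on dicritical curves and the curves above them. So the support is connected.

Just after a chain is created,
$$F\cdot E_{\rho_i}=\varphi(\rho_{i-1})+\varphi(\rho_{i+1})+(E_{\rho_i}^2)\,\varphi(\rho_i),$$
because $\varphi(\rho_0)=\nu_v$ and $\varphi(\rho_{m+1})=0$. This equals $S_j$ for $E_{w_j}$, and $0$ for the other curves of the chain.

Let $\varepsilon$ have type $(\nu_v,M)$, and write $\rho_1=(\alpha,1)$. Creating the chain lowers $E_v^2$ by $\alpha$ and gives $E_v$ a neighbour with coefficient $\alpha\nu_v-M$. So it lowers $F\cdot E_v$ by $M$. After all side edges above a node $v$ are treated, $F\cdot E_v=0$. This proves the intersection formulas, and $F^2=0$ follows.

Let $D$ be the reduced boundary. By adjunction, $(K_X+D)\cdot E=\delta(E)-2$, where $\delta(E)$ is the number of neighbours of $E$ in $D$. The only contributions to $(K_X+D)\cdot F$ come from the nodes and from the last curves of chains with a dead end. Also $D\cdot F$ is the sum of the dicritical degrees. Comparing with (1) gives $K_X\cdot F=2g(T)-2$. ∎

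### The tree of a polynomial

The next lemma is Newton's algorithm, in a form valid in all characteristics.

**Lemma 6.** *Let $f$ have degree $d\ge1$ and contain $y^d$. There is a pair $(T,p)$, unique up to isomorphism, such that $f$ is a morphism $X(T,p)\to\mathbb P^1$ with polar divisor $F$. The surface $X(T,p)$ is the minimal resolution of $f$.*

*Proof.* Consider a point of indeterminacy $s_v=\xi$ on a curve $E_v$ already constructed. Put $t=t_v$ and $z=s_v-\xi$. Then $f=t^{-N}H(t,z)$, where $N=\nu_v$, the function $H$ is regular, and $H(0,z)$ has some order $M\ge1$. At the root these orders add up to $d$.

Put $\varphi(\alpha,\beta)=\max(0,-\operatorname{ord}_{\alpha,\beta}f)$. This function is convex and piecewise linear. Its first piece is $\alpha N-\beta M$, its last piece is independent of $\beta$, and its breaks satisfy $\beta/\alpha\le N$.

Suppose the first integer break $b$ exists and $\varphi(1,b)>0$. The initial form of $f$ there is $t^{-\varphi(1,b)}Q(z/t^b)$ for a polynomial $Q$. If $Q$ has only one root $\eta$, replace $z$ by $z-\eta t^b$. This leaves $\varphi$ unchanged for $\beta/\alpha\le b$ and replaces the break at $b$ by later ones. After at most $N$ such replacements, the first integer break, if any, has $\varphi=0$ or has a $Q$ with at least two distinct roots.

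Take as the slopes of a string the breaks up to and including the first integer one, or all breaks if none is an integer. The constant $\xi$ and the subtracted terms form $p_\varepsilon$, whose degree is less than the last slope.

Perform the corresponding toric blow-ups. The pole order of $f$ on $E_\rho$ is $\varphi(\rho)$. Where $\varphi$ vanishes, $f$ is regular. Where $\varphi$ is given by a single nonconstant monomial of $f$, the function $1/f$ is a regular monomial times a unit. So indeterminacy remains only on the curves $E_w$ of nodes, at the roots of their initial forms, viewed as polynomials in $s_w=z^a/t^b$. For $a>1$ only nonzero roots count.

The multiplicities $M_i$ of these roots satisfy (T3). At each root we are in the original situation, with $(N,M)$ replaced by $(\nu_w,M_i)$. Since $M_i<M$, the process terminates. This proves existence.

In any $X(T,p)$, the only exceptional $(-1)$-curves are dicritical. Indeed, the chains are minimal, and the curve of each node is blown up after its creation. So if $f$ is a morphism with polar divisor $F$, then $X(T,p)$ is its minimal resolution.

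This resolution determines $T$. The vertices are the line at infinity, the dicritical curves and the branching curves. The divisor $F$ gives their multiplicities and the dicritical degrees. A side branch above $E_w$ contracts to a smooth point, so it has determinant 1. The branch continuing the chain has determinant $\det((a,b),(0,1))=a$. These data determine every $M$ from the top down, and then every $N$ and $b$ from the root up. Finally, the coefficients of the $p_\varepsilon$ are the coordinates of those centres of blow-up that lie on only one boundary curve. ∎

We write $T(f)$ for this tree. It is read from the minimal resolution, so it is invariant under linear coordinate changes and is defined for all nonconstant $f$.

### Proof of the four assertions

**(1)** Let $C$ be the generic fibre of $f:X\to\mathbb P^1$. It is a regular projective curve over $k(f)$ with function field $k(x,y)$. By Lemma 5 its canonical degree is $2g(T)-2$, and each dicritical gives a closed point of $C$ of the same degree.

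If $f$ is a field generator, then $C\cong\mathbb P^1_{k(f)}$. So $g(T)=0$, and some curve on $X$ has intersection number 1 with $F$. The boundary curves generate $\operatorname{Pic}X$, so the dicritical degrees have gcd 1.

Conversely, let $T$ be rational. Then $C$ has a divisor of degree 1, so $H^0(C,\mathcal O_C)=k(f)$. Its arithmetic genus is therefore 0. By Riemann–Roch it has a function of degree 1, and this function generates $k(x,y)$ over $k(f)$.

**(2)** Let $T$ be rational and $X=X(T,p)$. Since $X$ is rational and $F$ is effective, $h^0(K_X-F)=0$. Riemann–Roch and Lemma 5 give
$$h^0(F)\ge1+\tfrac12(F^2-K_X\cdot F)=2.$$
Choose a nonconstant $f\in H^0(F)$. It is a polynomial. Its polar divisor $F'$ satisfies $0<F'\le F$ and $F'^2\ge0$.

The divisor $F$ is connected and orthogonal to each of its components. By Zariski's lemma, the intersection form on these components is negative semidefinite with kernel $\mathbb QF$. Hence $F'=\theta F$ with $0<\theta\le1$. Intersecting with the dicritical curves, whose degrees have gcd 1, shows that $\theta$ is an integer. So $F'=F$.

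Since $F^2=0$, the zero and polar divisors of $f$ are disjoint. Thus $f$ is a morphism, $T(f)=T$ by Lemma 6, and $f$ is a field generator by (1). In particular $f_*\mathcal O_X=\mathcal O_{\mathbb P^1}$, so $H^0(F)=k\oplus kf$.

Clearly $H^0(F)\subseteq V(T,p)$. Conversely, let $0\ne q\in V(T,p)$. Write $\operatorname{div}q+F=G_+-G_-$, with $G_\pm$ effective and without common component. By the definition of $V(T,p)$, the divisor $G_-$ is supported on exceptional curves that are not dicritical. Hence
$$0=F\cdot G_-=G_+\cdot G_--G_-^2\ge-G_-^2.$$
The form on the exceptional curves is negative definite, so $G_-=0$. Thus $V(T,p)=H^0(F)$.

**(3)** This follows from Lemma 6 together with (1) and (2).

**(4)** By (2), the spaces $V(T,p)$ form a vector bundle of rank 2 over the irreducible variety $P_T$, which has dimension $\sum\lceil r_\varepsilon\rceil$. By (3), the complement of the constants in this bundle maps, with finite fibres, onto the set of polynomials with tree $T$ that contain $y^d$. The set of all polynomials with tree $T$ is the $GL_2$-saturation of this set. It is therefore irreducible and contains this set as a dense open subset. ∎

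## 5. Comparison with abstract Newton trees

We use the terminology and notation of [CD1, §2].

**Proposition 7.** *The trees of Section 2 correspond bijectively to the minimally complete Newton trees at infinity. The correspondence preserves multiplicities and dicritical degrees.*

*Proof.* Take a minimally complete tree. For a vertex $w$, let $a_w$ be the largest decoration near $w$ on an upper edge, and $q_w$ the decoration near $w$ on the lower edge. Put $a_{v_0}=q_{v_0}=1$. Call an upper edge at a nondicritical vertex leading if its decoration there exceeds 1, and a side edge otherwise.

For an edge from $v$ up to $w$, put $\kappa_w=q_va_v$ if it is a side edge, and $\kappa_w=\kappa_v$ if it is leading. Put $b_w=\kappa_wa_w-q_w$. Coprimality of the decorations at $w$ says $\gcd(a_w,b_w)=1$. The edge determinant is $-b_w$ for a side edge and $a_wb_v-a_vb_w$ for a leading edge. So it is negative exactly when $\sigma<b_w/a_w$.

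Summing over arrows $\alpha$ decorated by $(1)$, put
$$M=\sum_{\alpha>w}\hat x_{v,\alpha},\qquad P=\sum_{\alpha\not>w}\hat x_{w,\alpha},\qquad N=P+\kappa_wM.$$
The definitions give $M=M_0+a_w\sum_{i\ge1} M_i$ at a node, $M=a_w\deg w$ at a dicritical, and $N_{v_0}=\sum M_i$. They also give
$$N_w=q_wM+a_wP=a_wN-b_wM,$$
$$N_v=\begin{cases}P+q_va_vM=N&\text{for a side edge,}\\ a_vP+q_vM=a_vN-b_vM&\text{for a leading edge.}\end{cases}$$
Together with minimal completeness, these are the rules (T1)–(T3).

Conversely, given a tree satisfying the rules, define decorations by the same formulas. Give each dicritical $w$ a dead end decorated by $a_w$ and $\deg w$ arrows. The identities above show first that the numbers $M$ agree, from the top down. They then show that the numbers $N$ and the multiplicities agree, from the root up. So the decorated tree is minimally complete. ∎

The right side of (1) is the multiplicity $M(\mathcal T)$ of [CD1] plus the sum of the dicritical degrees.

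Over $\mathbb C$, the tree attached to $f$ in [CD1] comes from the splice diagram of a general fibre. That diagram is obtained from the resolution graph, with determinants of branches as decorations and pole orders as multiplicities [EN, N]. By the last paragraph of the proof of Lemma 6, it is our $T(f)$.

## 6. Applications

Every field generator that is not a coordinate has two points at infinity in suitable coordinates [R1, Theorem 4.5]. So in this section the root has two edges. Write P for a move P1 or P2, and S for a move S1 or S2. We use three observations.

- A dicritical of degree greater than 1 is never removed.
- A move P whose new node has $\delta$ edges creates $\delta-2\geq1$ dicriticals of degree greater than 1. A move S creates $\delta-3$ of them, and multiplies the degree of every surviving old dicritical by $c>1$.
- By Lemma 3, a dicritical created by F can be opened only by a move S.

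### Simple type

The main theorem of [CD1] assumes that the degrees have gcd 1 and that $M(\mathcal T)$ is 2 minus the number of dicriticals. Since $g(T)\ge0$, this says that $T$ is rational with all degrees 1. By the observations, $T$ is a seed with at most one move F on each side.

Suppose there are two such moves, with slope denominators $a<m$ and $\tilde a<n$. Then $an\equiv1\pmod m$ and $\tilde am\equiv1\pmod n$, so $an+\tilde am=mn+1$. Hence $a>m/2$ or $\tilde a>n/2$, and that side has exactly two dicriticals. This recovers the three families of [CD1].

### Two dicriticals

For coprime $m,n\ge1$, put
$$\mathcal D(m;n)=\begin{cases}\{1,\ m/\gcd(m,n-1)\}&\text{if }m\mid(n-1)^2,\\ \{1\}&\text{otherwise.}\end{cases}$$

**Corollary 8.** *The trees of field generators with two points at infinity and exactly two dicriticals are given by the following data:*

- *coprime integers $m,n\ge1$;*
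- *$\alpha\in\mathcal D(m;n)$ and $\beta\in\mathcal D(n;m)$;*
- *integers $a_1,\dots,a_j\ge2$, with $j\ge0$, such that $ma_1\equiv a_1a_2\equiv\dots\equiv a_{j-1}a_j\equiv1\pmod n$.*

*The dicritical degrees are $\alpha a_1\cdots a_j$ and $\beta$. The polynomial has degree $(m+n)a_1\cdots a_j$.*

*Proof.* No move lowers the number of dicriticals. A move preserves it exactly when the new node has one side edge and a dead end. The dead end then has content 1 by Lemma 1, so $ch=a$ and $cM=aM_1$. There are two cases.

If $c=1$, the move is P1. Then $(N,M)=(iab+1,\,ia^2)$ for some $i\ge1$, and the new dicritical has degree $a$. Such a move exists exactly when $M\mid(N-1)^2$ and $M\nmid N-1$. It is then unique, with $a=M/\gcd(M,N-1)$.

If $c>1$, then $c=a$ and $M_1=M$. Any $a\ge2$ with $aN\equiv1\pmod M$ is allowed. The new edge has type $(a,M)$, and the degree of the other dicritical is multiplied by $a$.

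Moves of the second kind can therefore occur on only one side, say that of the edge $(m+n,n)$. They may be preceded by a move of the first kind on the other side, and followed by one on the same side. The conditions for the latter move are unchanged when $N$ is replaced by its inverse modulo $M$. This gives the stated data. ∎

For example, every pair of degrees $(iq+1,q)$ with $i\geq1$ and $q\ge2$ occurs: take $n=iq^2$, $j=1$, $a_1=iq+1$, $\alpha=1$ and $\beta=q$.

Coprimality is not sufficient, however: **no field generator has exactly two dicriticals, of degrees 5 and 7.** Indeed, $\beta$ divides $n$ and $m-1$, so every $a_i\equiv1\pmod\beta$. This forces $j=0$. By symmetry, $m=25i$ and $n=49i'$, with $5i\mid n-1$ and $7i'\mid m-1$. These conditions give $i\ge2$, $i'\ge4$ and $35ii'\mid m+n-1$. But then $m+n<35ii'$, a contradiction.

### One dicritical of degree greater than 1

Call a move *trivalent* if its new node has three edges.

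**Corollary 9.** *The trees of field generators with two points at infinity and exactly one dicritical of degree greater than 1 are precisely those obtained as follows. First apply either*

1. *a trivalent move P to a seed with two edges, or*
2. *a trivalent move S to a tree of Corollary 8.*

*One or two dicriticals of degree 1 remain. To each of them, optionally apply one move F.*

*Proof.* Suppose no move S occurs. By the observations there is exactly one move P, it is trivalent, and the moves F can be performed last.

Otherwise consider the last move S. It gives degree greater than 1 to every old dicritical except the opened one. So the preceding tree has exactly two dicriticals, the move is trivalent, and all later moves are of kind F.

In both cases, no move F is applied to a dicritical created by another move F. The converse follows from the same observations. ∎
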